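\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\N}{\mathcal N}
\newcommand{\fb}{\mathfrak b}

\title[RAAGs beyond the dovetail case]{Quasi-isometry classification of RAAGs with cut vertices, beyond the dovetail case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis proved that the JSJ tree of cylinders, decorated with stretch factors, is a complete quasi-isometry invariant for one-ended right-angled Artin groups whose rigid vertex groups are dovetail. He asked whether every right-angled Artin group is dovetail. We show that the answer is no, and that his invariant is incomplete in general. We replace stretch factors by new invariants called densities, and prove that the resulting decoration is complete for all one-ended right-angled Artin groups. We also prove that every two-dimensional right-angled Artin group is dovetail.
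\end{abstract}
\maketitle

\section{Introduction}

The \emph{right-angled Artin group} (RAAG) $A(\Gamma)$ has a generator for each vertex of a finite simplicial graph $\Gamma$ and a commutation relation for each edge. The quasi-isometry classification of these groups is open. Some families are very flexible \cite{BN,BJN} and others very rigid \cite{BKS,H1,H2}. Recent work shows that splitting over an abelian subgroup is a quasi-isometry invariant among RAAGs \cite{BGT}, and studies quasi-isometric embeddings between them \cite{BBP}.

If $\Gamma$ is connected, its cut vertices determine the JSJ tree of cylinders of $A(\Gamma)$. A \emph{weak equivalence} between two such trees is a type-preserving isomorphism that is induced, on the link of each vertex, by a relative quasi-isometry of vertex groups. Quasi-isometries induce weak equivalences. Following Cashen--Martin \cite{CM}, Margolis \cite{M} refined this invariant by \emph{embellishing} the tree with stretch factors. His main theorem \cite[Theorem 1.5]{M} states that the embellished tree is a complete invariant if every rigid vertex group is \emph{dovetail}. Roughly, this means that each standard geodesic is either rigid or can be stretched at will, independently of the others. He asked whether all RAAGs are dovetail \cite[Question 1.4]{M}. As far as we know, his theorem has remained the most general of its kind, and the question has remained open.

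The following example shows what the dichotomy misses. Let $\Theta$ be a pentagon in which one vertex has been replaced by two adjacent vertices $v,w$, as in the middle of Figure~\ref{fig}. A quasi-isometry of $A(\Theta)$ can double lengths along $v$ while halving them along $w$. It cannot double both, because it must preserve area on the cosets of $\langle v,w\rangle$. We show that volume conditions of this kind are the only obstructions to stretching, in any RAAG.

For a set $S$ of vertices, $S^\perp$ is the set of vertices adjacent to all of $S$, and $\partial S$ is the set of vertices outside $S$ with a neighbour in $S$.

\begin{defn*}
Let $n(S)$ be the number of components $C$ of $\Gamma\setminus S$ with $\partial C=S$ and $C\cap S^\perp=\emptyset$. We call $S$ a \emph{tight separator} if $S^\perp$ is a non-empty clique and $n(S)\geq1$. A \emph{wall} of type $S$ is a coset of $\langle S\cup S^\perp\rangle$, where $S$ is tight. For a \emph{weighting} $a:V\Gamma\to\R_{>0}$, put
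\[\rho_a(S)=n(S)\Big/\prod_{v\in S^\perp}a(v).\]
List the numbers $|\log\rho_a(S)|$ in decreasing order. The weighting is \emph{balanced} if this list is lexicographically minimal. In that case $\rho(S):=\rho_a(S)$ is the \emph{density} of $S$, and of the walls of type $S$.
\end{defn*}

Densities do not depend on the balanced weighting, and they are found from $\Gamma$ by solving finitely many linear programs. We will see that every quasi-isometry of RAAGs induces a bijection of walls. The walls of a rigid vertex group are walls of the ambient group, and we give them their ambient densities. Our main result makes no assumption on the vertex groups.

\begin{thm}\label{main}
Let $\Gamma$ and $\Lambda$ be connected graphs with at least three vertices. Then $A(\Gamma)$ and $A(\Lambda)$ are quasi-isometric if and only if their JSJ trees of cylinders admit a weak equivalence whose relative quasi-isometries of rigid vertex groups can be chosen to preserve density.
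\end{thm}

Theorem~\ref{finite} restates this as a condition on colourings of the two finite quotient graphs. Like the theorem of Margolis, it reduces the classification to the relative classification of the biconnected pieces, which we do not solve. The dovetail hypothesis is replaced by the following result about arbitrary RAAGs. Relative quasi-isometries are defined in Section~\ref{sec:jsj}.

\begin{thm}\label{straight}
Let $f:(A(\Gamma),B)\to(A(\Lambda),B')$ be a relative quasi-isometry. Let $a,a'$ be weightings that give corresponding walls equal values of $\rho_a$ and $\rho_{a'}$; balanced weightings always do. Give the edges of the Cayley graphs the lengths prescribed by $a$ and $a'$. Then there is a relative quasi-isometry $g$ that is isometric, up to a uniform additive error, on every standard geodesic labelled in $B$. The maps induced by $f$ and $g$ on parallelism classes of these geodesics differ by a label-preserving permutation.
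\end{thm}

Let $\Pi_k$ consist of $k$ pentagons glued along the star of a vertex $u$. Form $\Gamma_{j,k}$ from $\Theta$ by attaching $\Pi_j$ at $v$ and $\Pi_k$ at $w$, in each case along $u$.

\begin{figure}[h]
\begin{tikzpicture}[semithick]
\draw (-.5,0)--(.5,0)--(-.7,-1)--(-.5,0)--(.7,-1)--(.5,0);
\draw (-.7,-1)--(-.4,-1.7)--(.4,-1.7)--(.7,-1);
\draw (-.5,0)--(-1.2,.6)--(-2,.35)--(-2,-.35)--(-1.2,-.6)--cycle;
\draw (.5,0)--(1.2,.6)--(2,.35)--(2,-.35)--(1.2,-.6)--cycle;
\draw (1.2,.6)--(2.6,.6)--(2.6,-.6)--(1.2,-.6);
\foreach \x/\y in {-.5/0,.5/0,-.7/-1,.7/-1,-.4/-1.7,.4/-1.7,-1.2/.6,-2/.35,-2/-.35,-1.2/-.6,1.2/.6,2/.35,2/-.35,1.2/-.6,2.6/.6,2.6/-.6} \fill (\x,\y) circle (.05);
\node at (-.45,.25) {$v$}; \node at (.45,.25) {$w$};
\end{tikzpicture}
\caption{The graph $\Gamma_{1,2}$. Its middle block is $\Theta$.}\label{fig}
\end{figure}

\begin{thm}\label{examples}
The group $A(\Theta)$ is not dovetail. The groups $A(\Gamma_{j,k})$, $j,k\geq1$, all have equivalent embellished JSJ trees of cylinders, but $A(\Gamma_{j,k})$ and $A(\Gamma_{j',k'})$ are quasi-isometric if and only if $jk=j'k'$.
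\end{thm}

\begin{thm}\label{dovetail}
If $|S^\perp|=1$ for every tight separator $S$, then $A(\Gamma)$ is dovetail. In particular, every two-dimensional RAAG is dovetail.
\end{thm}

\subsection*{Outline of the proof of Theorem \ref{main}}
A wall of type $S$ is a $\Z^{S^\perp}$-family of parallel cosets of $\langle S\rangle$, with $n(S)$ branches attached to each. We show that quasi-isometries permute these branches, and so scale volume by a prescribed factor. This extends the branch counting that Huang \cite{H2} used for RAAGs of type II. The choice of balanced weightings is modelled on Schmeidler's nucleolus \cite{Sch}.

Next we realise any stretching that satisfies the volume conditions. Bi-Lipschitz bijections of vertex groups are known to extend to graph products \cite{Ge,EH}, but our stretchings are not bijections, so branches must be redistributed. We do this with matching arguments from \cite{La,Wh} and a version of the sliding moves of Papasoglu--Whyte \cite{PW}. This gives Theorem~\ref{straight}. Finally we glue the straightened maps, following the scheme of \cite[Section 7]{M}.

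\subsection*{Organization of the paper}
Section~\ref{sec:pre} collects background. Section~\ref{sec:walls} proves that walls and densities are invariant. Sections~\ref{sec:stretch} and~\ref{sec:straight} prove Theorem~\ref{straight}, and Section~\ref{sec:glue} proves Theorem~\ref{main}. Section~\ref{sec:dove} proves Theorems~\ref{examples} and~\ref{dovetail}.

\section{Preliminaries}\label{sec:pre}

\subsection{Coarse geometry}
Groups are identified with their Cayley graphs, and $\bar f$ is a coarse inverse of $f$. A bound is \emph{uniform} if it depends only on the groups and on the constants of the data in the statement at hand. We write $\approx$ when a difference, or a Hausdorff distance, is uniformly bounded.

For finite $A\subset\Z^k$, let $\delta A$ be the set of edges leaving $A$. A quasi-isometry $\phi:\Z^k\to\Z^k$ has \emph{Jacobian} $J>0$ if there is an $M$ such that
\[\big||A|-J|\phi^{-1}A|\big|\leq M|\delta A|\quad\text{for all finite }A.\]
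These are the measure-scaling maps of Genevois--Tessera \cite{GT}. Large cubes show that $J$ is unique. The map $t\mapsto\lfloor\mu t\rfloor$ has Jacobian $\mu$. Let $U_n$ denote the cube of radius $n$ about the origin.

\begin{lem}\label{jac}
The following hold with uniform constants.
\begin{enumerate}
\item Jacobians are unchanged by bounded perturbations and by products with an identity map. They multiply under composition and are inverted by coarse inversion.
\item A map with Jacobian $1$ is close to a bijection.
\item Suppose $\phi(t,s)=(\phi_s(t),\psi(s))$ has Jacobian $J$, where $\psi$ and the $\phi_s$ are uniform quasi-isometries. Then $J_1=\lim_n|U_n|/|\phi_s^{-1}U_n|$ exists and is independent of $s$. Moreover $\psi$ has Jacobian $J/J_1$, and $(t,s)\mapsto(\phi_s(t),s)$ has Jacobian $J_1$.
\item A bounded-to-one self-map of a non-abelian RAAG with coarsely dense image is close to a bijection.
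\end{enumerate}
\end{lem}

\begin{proof}
(1) Both $|\delta(\phi^{-1}A)|$ and the number of points within a fixed distance of $\delta A$ are $O(|\delta A|)$. This gives the claims on perturbations, compositions and inverses, as in \cite{GT}. For products, sum over slices.

(2) We argue as in \cite{La}. Tile $\Z^k$ by cubes of side at least $2kM$. Let $A_1$ be the union of the tiles meeting $A$, and $A_2$ the union of these and their neighbours. Each edge of $\delta A_1$ or $\delta A_2$ crosses a face of a tile in $A_2\setminus A_1$, so $M|\delta A_i|\leq|A_2\setminus A_1|$. Hence $|\phi^{-1}A|\leq|A_2|$ and $|A|\leq|\phi^{-1}A_2|$. Hall's marriage theorem gives the bijection.

(3) Any two of the $\phi_s$ are at finite distance, so the sizes of their preimages of $U_n$ differ by $o(|U_n|)$. Let $J_1$ be a subsequential limit. Apply the defining inequality to $U_n\times A$, divide by $|U_n|$ and pass to the limit. This shows that $\psi$ has Jacobian $J/J_1$, which determines $J_1$. For the last claim, compose $\phi$ with $\mathrm{id}\times\bar\psi$.

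(4) The group is non-amenable, so $|N_r(A)|\geq(1+\epsilon)^r|A|$ for some $\epsilon>0$. Both Hall conditions therefore hold for large $r$, as in \cite{Wh}.
\end{proof}

\subsection{RAAGs}
Throughout, $G=A(\Gamma)$, $G'=A(\Lambda)$ and $V=V\Gamma$. We write $G_T=\langle T\rangle$ for $T\subseteq V$. A \emph{line} is a standard geodesic $g\langle v\rangle$, with \emph{label} $v$. A \emph{flat} is a coset of $G_Q$ for a clique $Q$. We use standard facts on normal forms and convex subcomplexes \cite{Gr,H1}. In particular,
\begin{equation}\label{cont}
gG_T\text{ is coarsely contained in }g'G_{T'}\iff T\subseteq T'\text{ and }g'G_{T'}\cap gG_{T\cup T^\perp}\neq\emptyset .
\end{equation}

A \emph{class} $\ell$ is a parallelism class of lines. If its label is $v$, the union $P_\ell$ of its lines is a coset of $G_{\st(v)}$. The nearest point of $P_\ell$ to $x$ is the \emph{gate} of $x$.

A word in syllables $v^t$, $t\neq0$, is \emph{reduced} if commuting syllables cannot be shuffled so as to bring two with the same label together. Reduced words for an element differ only by shuffles. As a path from $1$, a reduced word runs along a different class with each syllable. The \emph{height} $\pi_\ell(x)$ is the exponent of the syllable of $x$ along $\ell$, or $0$ if there is none. The word metric and the syllable metric are
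\[d(x,y)=\sum_\ell|\pi_\ell x-\pi_\ell y|,\qquad d_s(x,y)=\#\{\ell:\pi_\ell x\neq\pi_\ell y\}.\]
Heights give coordinates on each flat, and $L(t)$ is the point of height $t$ on a line $L$.

A \emph{$v$-component} is a component $C$ of $\Gamma\setminus\st(v)$; note that $\partial C\subseteq\lk(v)$. The \emph{blocker} of a syllable $v^t$ is the first later letter outside $\st(v)$. The $v$-component containing the blocker is unchanged by shuffles, and is called the \emph{successor} of the syllable. A syllable with no blocker is \emph{terminal}.

Let $\ell$ have label $v$, and write $x\notin P_\ell$ as $py$, where $p$ is the gate. The possible first letters of $y$ commute, so they lie in one $v$-component $C$. The points with a given $C$ and a given coset $Z=pG_{\partial C}$ form the \emph{branch} of $\ell$ with \emph{type} $C$ and \emph{base} $Z$. Adjacent points outside $P_\ell$ lie in the same branch, and $\pi_\ell$ is constant on each branch.

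Put $D(v)=\{w:\lk(v)\subseteq\st(w)\}$. A set $Q$ is \emph{closed} if $D(v)\subseteq Q$ for all $v\in Q$. Each $D(v)$ is closed. We use the following theorem of Huang.

\begin{thm}[{\cite[Section 3]{H1}}]\label{huang}
If $Q$ is a closed clique, then a quasi-isometry $f:G\to G'$ sends every coset of $G_Q$ uniformly Hausdorff close to a coset of some $G'_{Q'}$.
\end{thm}

By growth, $Q'$ is a clique and $|Q'|=|Q|$. Applying the theorem to $f$ followed by a transvection shows that $Q'$ is closed.

Call $v$, and the classes labelled $v$, \emph{sharp} if $D(v)$ is a clique. Then $\st(v)\subseteq\st(w)$ for all $w\in D(v)$. Call two classes \emph{twins} if they have the same parallel set.

\begin{lem}\label{sharp}
Let $f:G\to G'$ be a quasi-isometry and $\ell$ a sharp class with label $v$. There is a sharp class $\ell'$, with label $v'$ say, such that $f(P_\ell)\approx P_{\ell'}$ and $f$ sends the $D(v)$-flats in $P_\ell$ uniformly close to the $D(v')$-flats in $P_{\ell'}$. The classes $\ell$ and $\ell'$ have equally many twins.
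\end{lem}

\begin{proof}
Let $Q'$ be the type of the image of a $D(v)$-flat in $P_\ell$. By Theorem~\ref{huang} for $f$ and $\bar f$, the closed subsets of $D(v)$ correspond to those of $Q'$, preserving inclusion and size. The set $D(v)$ has a unique maximal proper closed subset, obtained by deleting the vertices with star $\st(v)$. So $Q'$ has one as well, and $Q'=D(v')$ for any $v'$ outside it. This also counts the twins. Finally, $P_\ell$ is the union of the flats parallel to the given one, and likewise for $P_{\ell'}$.
\end{proof}

\subsection{JSJ trees of cylinders and relative quasi-isometries}\label{sec:jsj}
Given $B\subseteq V$, call the lines and classes labelled in $B$ \emph{peripheral}. A \emph{relative quasi-isometry} $(G,B)\to(G',B')$ is a quasi-isometry $f$ with a bijection $f_*$ of peripheral classes, such that each line of $\ell$ is sent uniformly close to a line of $f_*\ell$, and each line of $f_*\ell$ arises in this way. Thus $f(P_\ell)\approx P_{f_*\ell}$. We say $f$ has \emph{stretch} $\lambda$ on $\ell$ if
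\[\pi_{f_*\ell}f(L(t))-\pi_{f_*\ell}f(L(s))\approx\pm\lambda(t-s)\qquad(L\in\ell).\]

Let $\Gamma$ be connected. A \emph{block} is a maximal biconnected subgraph. It is \emph{rigid} unless it contains exactly one cut vertex and lies in the star of that vertex. By \cite[Proposition 3.6]{M}, the JSJ tree of cylinders is the Bass--Serre tree of the following graph of groups $C(\Gamma)$. There is a cylinder vertex with group $G_{\st(v)}$ for each cut vertex $v$, and a rigid vertex with group $G_\Xi$ for each rigid block $\Xi$. There is an edge $(\Xi,v)$ with group $G_{\Xi\cap\st(v)}$ whenever $v\in\Xi$.

At a rigid vertex, $B$ is the set of cut vertices in $\Xi$, and the incident edges of the tree correspond to the peripheral classes. A cylinder group is $\Z\times H$, where $H$ is the free product of the groups $G_{\Xi\cap\lk(v)}$ over all blocks $\Xi\ni v$. The factors that come from rigid blocks are \emph{peripheral}, and their cosets correspond to the incident edges. The other factors are cyclic or one-ended. We use three further results, numbered as in the August 2019 version of \cite{M}.
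\begin{enumerate}
\item[(J1)] A quasi-isometry induces a weak equivalence, whose vertex maps are close to its restrictions \cite[Theorem 2.9]{M}.
\item[(J2)] Relatively quasi-isometric cylinder groups have the same quasi-isometry types of one-ended non-peripheral factors \cite[Proposition 5.2]{M}.
\item[(J3)] Given a tree isomorphism, uniform quasi-isometries between corresponding vertex spaces that agree on edge spaces up to uniform error combine to a quasi-isometry \cite[Corollary 2.16]{CM}, \cite[Proposition 2.4]{M}.
\end{enumerate}

\begin{lem}\label{blocks}
The tight separators of a connected graph are those of its blocks, with the same $S^\perp$ and $n(S)$.
\end{lem}

\begin{proof}
A tight separator has $|S|\geq2$, since otherwise every $C$ with $\partial C=S$ meets $S^\perp$. Any two of its vertices lie on a cycle through a fixed vertex of $S^\perp$, so $S$ lies in a block. Now let $S$ be any set of at least two vertices of a block $\Xi$. Simple paths between vertices of $\Xi$ stay in $\Xi$. So $S^\perp\subseteq\Xi$, and intersecting with $\Xi$ is a bijection from the components of $\Gamma\setminus S$ with boundary $S$ to those of $\Xi\setminus S$.
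\end{proof}

\section{Walls and densities}\label{sec:walls}

In this section we find the volume conditions satisfied by a quasi-isometry $f:G\to G'$, and deduce that $f$ preserves density.

\subsection{Cores of branches}
Fix a class $\ell$ with label $v$. Put $P=P_\ell$ and $\Omega_R=\{x:d(x,P)\geq R\}$ for $R\geq1$. A set is \emph{exposed} if it is coarsely contained in a coset $pG_{\lk(v)\cap\lk(c)}$ with $p\in P$ and $c\notin\st(v)$. By \eqref{cont}, a base of type $C$ is unexposed if and only if $(\partial C)^\perp\subseteq\st(v)$.

\begin{lem}\label{core}
For a branch with type $C$ and base $Z$, the points $zc^R$ with $z\in Z$, $c\in C$ lie in one component of $\Omega_R$, called its \emph{$R$-core}. Every component of $\Omega_R$ whose set of gates is unexposed is an $R$-core.
\end{lem}

\begin{proof}
If $c,c'\in C$ are adjacent, then $zc^{\pm R}$ is joined to $zc'^R$ in $\Omega_R\cap z\langle c,c'\rangle$. If $s\in\partial C$ is adjacent to $c$, then $zsc^R$ is adjacent to $zc^R$. This proves the first claim. It also shows that the core contains $zc^{-R}$ when $|C|\geq2$.

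Let $U$ be a component whose set of gates is unexposed. Its type $C$ has $|C|\geq2$, since otherwise the whole base is exposed. Take $x\in U$ with gate $p$, and let $[p,pc^\epsilon]$ be the first edge of a geodesic from $p$ to $x$. The dual hyperplane misses $P$, and every point beyond it has its gate in $pG_{\lk(v)\cap\lk(c)}$. So $U$ contains an edge $[y,yc^\epsilon]$ crossing this hyperplane, with $y\in pG_{\lk(c)}$. The path from $y$ to $yc^{\epsilon R}$ moves away from $P$, and the connected set $pG_{\lk(c)}c^{\epsilon R}$ lies in $\Omega_R$. Hence $pc^{\epsilon R}\in U$.
\end{proof}

\begin{lem}\label{osc}
If $f(P_\ell)\approx P_{\ell'}$, then $\pi_{\ell'}\circ f$ has uniformly bounded oscillation on each base of a branch of $\ell$.
\end{lem}

\begin{proof}
For a uniform $R$, the image of each $R$-core lies in a single branch of $\ell'$, on which $\pi_{\ell'}$ is constant. The base is within distance $R$ of the core.
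\end{proof}

\subsection{Invariance of walls}
Let $W$ be a wall of type $S$, and put $K=S^\perp$. The cosets of $G_S$ in $W$ are its \emph{sheets}. By \eqref{cont}, the coarse equivalence class of a sheet determines $W$. The $|K|$ classes that are labelled in $K$ and have lines in $W$ are \emph{transverse} to $W$. We call a vertex \emph{tight} if it lies in $S^\perp$ for some tight $S$.

If $v\in K$, then $D(v)\subseteq S\cup K\subseteq\st(v)$, so $v$ is sharp. If $\ell$ is transverse to $W$, then $W\subseteq P_\ell$, and each sheet is the base of exactly $n(S)$ branches of $\ell$. Twins of transverse classes are transverse.

\begin{prop}\label{walls}
There is a bijection $W\mapsto W'$ from the walls of $G$ to those of $G'$ with the following properties, where $S,S'$ are the types.
\begin{enumerate}
\item Each sheet of $W$ is sent uniformly close to a sheet of $W'$.
\item If $\ell$ is transverse to $W$, the class $\ell'$ of Lemma~\ref{sharp} is transverse to $W'$.
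\item Let $F\subseteq W$ be a coset of $G_{S^\perp}$. The map $f_F:x\mapsto(\pi_m fx)_m$, where $m$ runs over the classes transverse to $W'$, is a uniform quasi-isometry $F\to\Z^{S'^\perp}$ with Jacobian $n(S)/n(S')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell,\ell'$ be as in Lemma~\ref{sharp}, with labels $v,v'$ and parallel sets $P,P'$. Let $\fb$ be a branch of $\ell$ whose base $Z$, a coset of $G_T$, is unexposed.

\emph{The set $f(Z)$ is unexposed.} Otherwise it is coarsely contained in $P''=pcp^{-1}P'$ for some $p\in P'$ and $c\notin\st(v')$. This is the parallel set of a sharp class labelled $v'$, and it is disjoint from $P'$. By Lemma~\ref{sharp} for $\bar f$, the set $Z$ is coarsely contained in $P_m\approx\bar f(P'')$ for a sharp class $m$, with label $w$ say. By \eqref{cont}, $w\in T\cup T^\perp\subseteq\st(v)$, and $P_m$ meets $ZG_{T^\perp}\subseteq P$. Since $w$ is sharp, $D(w)\subseteq\st(v)$, so $P$ contains a $D(w)$-flat of $P_m$. Hence $P'$ coarsely contains a $D(v')$-flat of $P''$. This contradicts \eqref{cont}.

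\emph{Branches with unexposed bases correspond bijectively.} Choose a uniform $R_1$ such that $\bar f$ sends each component of $\Omega'_{R_1}$ into a single branch, and $\bar ff$ does not change the branch of any point of $\Omega_{R_1}$. Choose a uniform $R_2\geq R_1$ such that $f$ sends each component of $\Omega_{R_2}$ into a component of $\Omega'_{R_1}$. Let $U'$ be the component that contains the image of the $R_2$-core of $\fb$. It lies in a branch $\fb'$, with base $Z'$ say.

The set $f(Z)$ is uniformly near both $U'$ and $P'$, so it is uniformly near the set of gates of $U'$, which lies in $Z'$. Thus $Z'$ is unexposed, and $U'$ is the $R_1$-core of $\fb'$ by Lemma~\ref{core}. By the choice of $R_1$ we have $\bar f(U')\subseteq\fb$. So $\bar f(Z')$ is uniformly near $Z$, and $f(Z)\approx Z'$. We have shown that $f$ sends all deep cores of $\fb$ into $\fb'$, and $\bar f$ sends all deep cores of $\fb'$ into $\fb$. By symmetry, $\fb\mapsto\fb'$ is a bijection.

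\emph{Conclusion.} Now let $\ell$ be transverse to $W$ and let $Z$ be a sheet. It is unexposed. Let $Z'$ be a coset of $G'_{S'}$, and put $W'=Z'G'_{S'^\perp}\subseteq P'$. By \eqref{cont}, the bijection matches the branches based at sheets of $W$ with the branches based at cosets of $G'_{S'}$ in $W'$. With the Hausdorff metric, these two families of cosets are isometric to $G_{S^\perp}$ and $G'_{S'^\perp}$, and $f$ induces a uniform quasi-isometry between them. So $S'^\perp$ is a clique of size $|S^\perp|$. It contains $v'$, so $S'$ is tight and $\ell'$ is transverse to $W'$. The wall $W'$ is determined by $f(Z)$, and $\bar f$ gives the inverse correspondence.

Finally, we have a bijection $F\times\{1,\dots,n(S)\}\to\Z^{S'^\perp}\times\{1,\dots,n(S')\}$ that covers $f_F$ up to uniform error. Hence $n(S)|f_F^{-1}A|=n(S')|A|+O(|\delta A|)$.
\end{proof}

\subsection{Factoring the Jacobian}
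Let $f:(G,B)\to(G',B')$ be a relative quasi-isometry; we allow $B=\emptyset$. Partition the classes with tight labels into \emph{cells}. Each peripheral class is a cell by itself, and the remaining classes are grouped into sets of twins. By Lemma~\ref{sharp} and Proposition~\ref{walls}, $f$ induces a size-preserving bijection $\Delta\mapsto\Delta'$ of cells. It matches the cells transverse to $W$ with those transverse to $W'$.

On a flat whose classes are those of $\Delta$, define $f_\Delta(x)=(\pi_mfx)_{m\in\Delta'}$. In height coordinates, changing the flat changes $f_\Delta$ by a bounded map.

\begin{lem}\label{cells}
The limit $J(\Delta)=\lim_n|U_n|/|f_\Delta^{-1}U_n|$ exists, and $|\log J(\Delta)|$ is uniformly bounded. For every wall $W$,
\begin{equation}\label{vol}
\prod_{\Delta\text{ transverse to }W}J(\Delta)=n(S)/n(S').
\end{equation}
If $\ell$ is peripheral and transverse to $W$, write points of $F$ as $(t,s)$ with $t=\pi_\ell$. Then $(t,s)\mapsto(\pi_{f_*\ell}f(t,s),s)$ has Jacobian $J(\ell)$, with uniform constants.
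\end{lem}

\begin{proof}
Order the cells transverse to $W$ as $\Delta_1,\dots,\Delta_r$. Put the peripheral cells first, in any order. Order the rest so that a strictly larger parallel set, under inclusion, comes earlier. The cells $\Delta_i'$ are then ordered in the same way.

We claim that for $j>i$ the $\Delta_j'$-coordinates of $f_F$ have uniformly bounded oscillation along each line of $\Delta_i$. This is clear if $\Delta_i$ is peripheral. Otherwise, by Lemma~\ref{sharp}, the image of the line is uniformly near a $D(v')$-flat in $P_{\ell'}$, where $\ell'\in\Delta_i'$. A height $\pi_m$ is constant on this flat unless $m$ is one of its classes. In that case $P_m\supseteq P_{\ell'}$, so $m\notin\Delta_j'$. This proves the claim, which also holds for $\bar f$.

So $f_F$ and its coarse inverse are uniformly close to block triangular maps. The diagonal blocks are the maps $f_{\Delta_i}$, which are therefore uniform quasi-isometries. Now apply Lemma~\ref{jac}(3) repeatedly. For the last statement, take $\Delta_1=\{\ell\}$.
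\end{proof}

\subsection{Invariance of density}
The vectors $(\log\rho_a(S))_S$ form an affine subspace of a finite-dimensional space. Balanced weightings exist, by successive minimisation over compact sets.

\begin{lem}\label{lex}
Let $a$ be balanced and $b$ arbitrary. If $E=\{S:\rho_a(S)\neq\rho_b(S)\}$ is non-empty, then $\max_E|\log\rho_b|>\max_E|\log\rho_a|$. In particular, density is well defined.
\end{lem}

\begin{proof}
Otherwise $\rho_{\sqrt{ab}}$ agrees with $\rho_a$ outside $E$, and $|\log\rho_{\sqrt{ab}}|<\max_E|\log\rho_a|$ on $E$. So $a$ is not balanced.
\end{proof}

\begin{thm}\label{density}
Every quasi-isometry between RAAGs preserves the density of walls.
\end{thm}

\begin{proof}
Suppose the set of walls with $\rho(W)\neq\rho(W')$ is non-empty. Let $M$ and $M'$ be the maxima of $|\log\rho(W)|$ and $|\log\rho(W')|$ on this set. Choose $W$ in the set attaining $M$, and a point $x\in W$.

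Take $B=\emptyset$ and let $a'$ be balanced on $\Lambda$. Write $a'(\Delta')$ for the product of the weights of the labels of $\Delta'$. For a tight vertex $v$, let $\Delta$ be the cell containing the class of $x\langle v\rangle$, and put
\[b(v)=\big(J(\Delta)\,a'(\Delta')\big)^{1/|\Delta|}.\]
Put $b=1$ elsewhere. By \eqref{vol}, for every tight $S$, the number $\rho_b(S)$ is the density of the image of the wall of type $S$ through $x$. Lemma~\ref{lex} now gives $M'>M$. The same argument for $\bar f$ gives $M>M'$, a contradiction.
\end{proof}

\section{Stretching standard geodesics}\label{sec:stretch}

We now construct self quasi-isometries of $G$ with prescribed effect on heights.

\begin{defn}
A \emph{profile} assigns to each line $L$ a uniform quasi-isometry $\theta_L:\Z\to\R$ with $\theta_L(0)=0$, in one of two ways.
\begin{enumerate}
\item[(L)] We have $\theta_L(t)=\mu_\ell t$ for $L\in\ell$. For each wall, the product of the $\mu_\ell$ over its transverse classes is $1$.
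\item[(V)] There is a vertex $v$ such that $\theta_L(t)=t$ unless $L$ is a $v$-line. For $v$-lines, $\theta_{Ly}\approx\theta_L$ whenever $y\in\lk(v)$, or $y\in G_{\partial C}$ for a $v$-component $C$. If $S$ is tight and $v\in S^\perp$, then on each coset of $G_{S^\perp}$ the map $L(t)\mapsto L(\lfloor\theta_L(t)\rfloor)$, defined using its $v$-lines, is uniformly close to a bijection.
\end{enumerate}
Put $\theta_\ell(x)=\theta_L(\pi_\ell x)$, where $L\in\ell$ passes through the gate of $x$ in $P_\ell$.
\end{defn}

A permutation $\alpha$ of the classes is \emph{admissible} if it preserves labels, and $\alpha^{\pm1}$ send the set of classes of any flat to the set of classes of a flat.

\begin{prop}\label{realise}
For every profile there are a quasi-isometry $h:G\to G$ and an admissible permutation $\alpha$ such that
\[\pi_{\alpha\ell}(hx)\approx\theta_\ell(x)\quad\text{for all }x\text{ and }\ell .\]
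Moreover $h(P_\ell)\approx P_{\alpha\ell}$. If $L\in\ell$ and every $\theta_m$ with $m\neq\ell$ has oscillation at most $M$ on $L$, then $h(L)$ is Hausdorff close to a line of $\alpha\ell$, with a bound depending on $M$.
\end{prop}

We adjust syllables in stages, according to their successors. The intermediate maps need not be quasi-isometries for $d$, but they will be bi-Lipschitz for $d_s$.

For $T\subseteq V$, define $\phi_T(x)$ as follows. For each terminal syllable of $x$ labelled in $T$, along $\ell$ say, replace its exponent by a non-zero integer nearest to $\theta_\ell(x)$. This does not change the classes along which the syllables run. The map $\phi_T$ is bounded-to-one. Every $x$ is uniformly close to some $\phi_T(x')$, where $x'$ differs from $x$ only in those exponents.

Let $\N$ be a set of pairs $(w,C)$, where $C$ is a $w$-component. We call these pairs \emph{corrected}. Put $\theta^\N_\ell(x)=\pi_\ell(x)$ if $x$ has a syllable along $\ell$ whose label and successor form a corrected pair. Otherwise put $\theta_\ell^\N(x)=\theta_\ell(x)$. For a profile of kind (V), we always assume that the pairs with $w\neq v$ are corrected.

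Order all pairs by decreasing $|\partial C|$. For equal sizes, put those with $C\cap(\partial C)^\perp\neq\emptyset$ first.

\begin{lem}\label{slide}
Let $(v,C)$ be the first uncorrected pair. There are a $d_s$-bi-Lipschitz bijection $\sigma:G\to G$, an admissible permutation $\alpha$, a profile $\tilde\theta$ of the same kind, and a set $\tilde\N\supseteq\N\cup\{(v,C)\}$, such that
\begin{equation}\label{track}
\tilde\theta^{\tilde\N}_{\alpha\ell}(\sigma x)\approx\theta^\N_\ell(x)\quad\text{for all }x\text{ and }\ell.
\end{equation}
\end{lem}

\begin{proof}
Put $S=\partial C$ and $O=V\setminus C$, so that $G=G_O*_{G_S}G_{C\cup S}$. Call the cosets of $G_O$ \emph{outer pieces}, and those of $G_{C\cup S}$ \emph{inner pieces}. Root the Bass--Serre tree at $G_O$. Each $x$ has a unique normal form
\[x=a_0b_1a_1\cdots b_na_n,\qquad a_i\in G_O,\quad b_i\in G_{C\cup S},\]
in which every factor except $a_n$ is shortest in its left $G_S$-coset, and every factor except $a_0,a_n$ is non-trivial. This word is reduced. Indeed, a terminal syllable of a factor other than $a_n$ is not labelled in $S$, and the next factor blocks it unless that factor is $a_n$. For $i<n$, the $(i+1)$st inner piece is attached to its parent along $p_iG_S$, where $p_i=a_0b_1\cdots a_i$.

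\smallskip
\emph{Definition of $\sigma$, Case I: $C\cap S^\perp=\emptyset$.} Put $K=S^\perp$, and add all pairs $(w,C)$ with $w\in K$ to $\N$. For $i<n$, write $a_i=a_i^0k_i$, where $k_i\in G_K$ and $a_i^0$ is shortest in $a_iG_{K\cup S}$. Write $p_i=q_ik_i$.

Let $q$ be any element that arises as some $q_i$. The map $\phi_K$ preserves $qG_K$ and fixes $q$. On this coset it is uniformly close to a bijection. If $K$ is not a clique, this is Lemma~\ref{jac}(4). If $K$ is a clique, then $S$ is tight, and this follows from the definition of a profile and Lemma~\ref{jac}(1),(2). After a transposition, the bijection fixes $q$. Write it as $qk\mapsto q\beta_q(k)$.

Define $\sigma(x)$ by replacing each $k_i$ with $\beta_{q_i}(k_i)$. We call the factors $k_i$, even when trivial, the \emph{altered parts} of $x$. As $\beta_q(1)=1$, the result is a normal form. Reading from left to right inverts $\sigma$.

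\smallskip
\emph{Definition of $\sigma$, Case II: there is a vertex $u\in C\cap S^\perp$.} Add only $(v,C)$ to $\N$. For $i<n$, write $p_i=rv^t$, where $v^t$ is the terminal $v$-syllable of $a_i$, or $t=0$ if there is none.

Fix a large uniform $N\geq2$ and put $E=N\Z\setminus\{0\}$. For each $r$, the map $e\mapsto e'=\lfloor\theta_{r\langle v\rangle}(e)\rfloor$ is injective on $E$, and its image $E'$ is uniformly coarsely dense and avoids $\{0,\pm1\}$. Assign each integer outside $E\cup\{0,\pm1\}$ to a nearest $e\in E$, and let $I_e$ be the set assigned to $e$. Define $I'_e$ in the same way from $E'$ and $e'$. These sets have uniformly bounded size. Match $v^e$ with $v^{e'}$, and match the following two lists in order:
\[(v^t)_{t\in I_e},\ v^euv,\ v^eu^2v,\dots\qquad\text{and}\qquad(v^t)_{t\in I'_e},\ v^{e'}uv,\ v^{e'}u^2v,\dots\]

An \emph{altered part} of $x$ begins at each $v^t$ as above with $|t|\geq2$. It is $v^tu^kv$ if $t\in E$, $b_{i+1}=u^k$ with $k\geq1$, $a_{i+1}=v$ and $i+1<n$. Otherwise it is $v^t$. Altered parts are disjoint, because they begin with an exponent $|t|\geq2$. Define $\sigma(x)$ by replacing each altered part with its partner. The result is a normal form. Parsing it by the same rule, using $E'$, recovers the partners, so $\sigma$ is a bijection.

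\smallskip
\emph{Definition of $\alpha$ and $\tilde\theta$.} In both cases, each piece $Y$ has a left translation $\tau_Y$ that carries it to a piece of the same kind. The map $\sigma$ equals $\tau_Y$ on an outer piece. It equals $\tau_Y$ on an inner piece, except on the coset $pG_S$ along which that piece is attached to its parent. There the two translations send $ps$ to $p'zs$ and $p's$, where $z\in G_{S^\perp}$ has uniformly bounded syllable length. The same holds for $\sigma^{-1}$.

Every flat lies in a piece. It follows that $\sigma$ is $d_s$-bi-Lipschitz. If a line lies in two pieces, its two translates are parallel, because $z$ commutes with $G_S$. Any two parallel lines are joined by a chain in which consecutive lines are parallel in a common flat. So the translations induce an admissible permutation $\alpha$.

For kind (L), put $\tilde\mu_{\alpha\ell}=\mu_\ell$. For kind (V), each parallel set of a $v$-line lies in a single outer piece $Y$. The translation $\tau_Y$ preserves shortest elements of outer pieces, and hence $v$-heights. Put $\tilde\theta_{\tau_YL}=\theta_L$ for $v$-lines $L\subseteq Y$. In either case $\tilde\theta$ is a profile.

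\smallskip
\emph{Unaltered syllables.} Consider a syllable of $x$ outside the altered parts, with label $w$ and along $\ell$. It appears in $\sigma x$ with the same exponent, along $\alpha\ell$. We claim that it has the same successor, or is terminal in both words. This is clear if $w\in S$, since altered letters lie in $S^\perp$. It is also clear if there is no later altered part, or if the blocker precedes the next one. Assume that none of these holds.

In Case I, let the next altered part be $k_i$. We have $w\notin K$, because $a_i^0$ has no terminal syllable labelled in $K$. So there is an $s\in S\setminus\st(w)$. If $w\in C$, then $a_i^0=1$, so $k_i$ and its image are non-trivial. Both blockers then lie in $K$ and are adjacent to $s$. If $w\notin C$, both blockers occur at the latest in $b_{i+1}$. They lie in $(K\cup S\cup C)\setminus\st(w)$, which is connected.

In Case II we have $w\neq v$, since the word is reduced. If $w\notin\st(v)$, both blockers are $v$. If $w\in\lk(v)\setminus S$, both lie in the connected set $C\cup(S\setminus\st(w))$. This proves the claim.

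If the syllable belongs to a newly corrected pair, then we are in Case II and its exponent is $\pm1$, so \eqref{track} holds. Otherwise \eqref{track} is an equality, except possibly for an uncorrected $v$-syllable and a profile of kind (V). Such a syllable either is terminal and lies in $a_n$, or has its blocker in the same factor $a_i$, before any altered part. In the first case the gates of $x$ and $\sigma x$ correspond under $\tau_Y$. In the second they correspond up to right multiplication by $G_{\partial C'}$, where $C'$ is the successor. So \eqref{track} holds by (V).

\smallskip
\emph{Altered syllables, Case I.} Let $\ell$ be a class with a line in $q_iG_K$, and with label $w$. Then $\pi_\ell(x)=\pi_\ell(q_ik_i)$ and $\pi_{\alpha\ell}(\sigma x)=\pi_\ell(q_i\beta_{q_i}(k_i))$. A syllable that is terminal in $k_i$ has successor $C$. Any other syllable of $k_i$ has a successor $C'$ that meets $K$. Then $\partial C'\supseteq S$, and if equality holds, $C'$ meets $(\partial C')^\perp$. So $(w,C')$ precedes $(v,C)$ and is already corrected. The same applies to the syllables of $\beta_{q_i}(k_i)$. Therefore
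\[\theta_\ell^\N(x)\approx\pi_\ell(\phi_K(q_ik_i))\approx\pi_\ell(q_i\beta_{q_i}(k_i))=\tilde\theta_{\alpha\ell}^{\tilde\N}(\sigma x).\]

\emph{Altered syllables, Case II.} The initial syllable $v^t$ of an altered part has successor $C$, as does the initial syllable of its partner. The new exponent is $\approx\theta_{r\langle v\rangle}(t)\approx\theta^\N_\ell(x)$, as required. Along the class of $rv^e\langle u\rangle$, the old and new exponents differ by a uniformly bounded amount. If both are non-zero, both syllables have blocker $v$. Since $\theta$ is linear on $u$-lines, \eqref{track} holds for this class. The remaining altered syllables have exponent $1$.

For all other classes, both sides of \eqref{track} vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realise}]
Start with $\N=\emptyset$ for kind (L), and with the pairs having $w\neq v$ for kind (V). Then $\theta^\N=\theta$. Apply Lemma~\ref{slide} until all pairs are corrected, and let $\sigma$ and $\alpha$ be the composites. Only terminal syllables remain to be adjusted. Put $h=\phi_V\circ\sigma$, where $\phi_V$ uses the final profile. Then $\pi_{\alpha\ell}(hx)\approx\theta_\ell(x)$. The map $h$ is a quasi-isometry for $d_s$, and its image is coarsely dense for $d$.

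If $x,y$ are adjacent, then $\theta_\ell x\approx\theta_\ell y$ for all $\ell$. So $hx$ and $hy$ differ in boundedly many heights, by bounded amounts, and $h$ is coarsely Lipschitz. Conversely, suppose $d(hx,hy)\leq R$. Then $d_s(x,y)$ and all $|\theta_\ell x-\theta_\ell y|$ are bounded in terms of $R$. For kind (L) this bounds $d(x,y)$. For kind (V) it first bounds the height differences for labels other than $v$. So for each $v$-class $\ell$, the gates of $x$ and $y$ lie on lines at bounded distance, and this bounds $|\pi_\ell x-\pi_\ell y|$. Thus $h$ is a coarse equivalence of connected graphs, and hence a quasi-isometry.

The function $\theta_\ell$ has uniformly bounded oscillation on each ball that misses $P_\ell$. On balls centred in $P_\ell$, its oscillation grows linearly with the radius, uniformly. The same is true of $\pi_{\alpha\ell}$ and $P_{\alpha\ell}$. Hence $h(P_\ell)\approx P_{\alpha\ell}$.

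For the last claim, choose $L'\in\alpha\ell$ passing uniformly near a point of $h(L)$. For $x\in L$, compare $hx$ with the point of $L'$ that has the same $\pi_{\alpha\ell}$-height. They differ in boundedly many heights, by amounts bounded in terms of $M$. Finally, these heights are coarsely dense in $\Z$.
\end{proof}

\section{Straightening relative quasi-isometries}\label{sec:straight}

Let $f:(G,B)\to(G',B')$ be a relative quasi-isometry. For a peripheral class $\ell$, put $\lambda_\ell=J(\ell)$ if its label is tight, and $\lambda_\ell=1$ otherwise.

\begin{prop}\label{str}
Let $(\mu_\ell)$ be a profile of kind \textup{(L)}. There are a relative quasi-isometry $g$ and an admissible permutation $\alpha$ such that, for every peripheral $\ell$, we have $g_*(\alpha\ell)=f_*\ell$ and $g$ has stretch $\lambda_\ell/\mu_\ell$ on $\alpha\ell$. The error is uniform in $\ell$. If $f$ sends a given line $L_0$ within finite Hausdorff distance of a line $L_0'$, we may arrange that $g$ does too.
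\end{prop}

\begin{proof}
Fix $v\in B$. For each $v$-class $\ell$ and each $L\in\ell$, put
\[\eta_\ell=\pi_{f_*\ell}\circ f,\qquad\theta_L(t)=\big(\eta_\ell(L(t))-\eta_\ell(L(0))\big)/\lambda_\ell .\]
We check that this defines a profile of kind (V). The $\theta_L$ are uniform quasi-isometries. The estimates $\theta_{Ly}\approx\theta_L$ hold because $f$ is coarsely Lipschitz, and by Lemma~\ref{osc}. For the last condition, start from the map of Jacobian $\lambda_\ell$ in Lemma~\ref{cells}. Compose it with the bi-Lipschitz bijection $(t,s)\mapsto(t-\eta_\ell(0,s),s)$, and then with $(t,s)\mapsto(\lfloor t/\lambda_\ell\rfloor,s)$. The result has Jacobian $1$, so Lemma~\ref{jac}(2) applies.

Let $h$ and $\alpha$ be given by Proposition~\ref{realise}. Let $L\in\ell$ be any peripheral line, and let $m\neq\ell$ be a $v$-class. The gates of $L$ in $P_m$ form a point or a line of $\ell$, and $\eta_m$ has uniformly bounded oscillation on every line of $\ell$. So $\theta_m$ has uniformly bounded oscillation on $L$. For other labels, $\theta_m=\pi_m$ is constant on $L$ when $m\neq\ell$. Hence $h(L)$ is uniformly close to a line of $\alpha\ell$. Every line of $\alpha\ell$ arises in this way, since $h(P_\ell)\approx P_{\alpha\ell}$.

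Thus $h$ is a relative quasi-isometry, with stretch $1$ on the peripheral classes not labelled $v$. The map $f\bar h$ has stretch $\lambda_\ell$ on $\alpha\ell$ when $\ell$ is labelled $v$. On the other peripheral classes it retains the numbers $\lambda_\ell$, and any stretch that $f$ already had.

Repeat this for each $v\in B$. The admissible permutations transport $\mu$ to another profile of kind (L). Realise that profile by Proposition~\ref{realise}, and precompose with the coarse inverse of the resulting map. This gives $g$.

It remains to treat $L_0$. In a step of kind (V), let $m$ be a class not containing $L_0$. The height $\pi_m$ is constant on $L_0$, and is zero for all but finitely many $m$. When it is zero, so is $\theta_m$. Otherwise $\theta_m$ is still bounded on $L_0$, because $L_0'\notin f_*m$ for a $v$-class $m$. So at every step $h(L_0)$ is close to a line with the same label. A final translation returns this line to $L_0$.
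\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
The remark about balanced weightings is Theorem~\ref{density}. For a peripheral class $\ell$, put $\mu_\ell=\lambda_\ell\,a'(f_*\ell)/a(\ell)$, where a class has the weight of its label. On each non-peripheral cell $\Delta$, let $\mu$ be constant with product $J(\Delta)a'(\Delta')/a(\Delta)$. Put $\mu_\ell=1$ for the remaining classes. Then $\log\mu$ is bounded. By \eqref{vol}, the product of $\mu$ over the classes transverse to a wall $W$ is $\rho_a(W)/\rho_{a'}(W')=1$. Proposition~\ref{str} gives a map with stretch $a(\ell)/a'(f_*\ell)$ on $\alpha\ell$, as required.
\end{proof}

\section{Gluing the vertex maps}\label{sec:glue}

To construct maps between cylinders we need a form of the theorem of Papasoglu--Whyte \cite{PW} with control on the factors. Margolis develops such a form in \cite[Section 4]{M}. We include a proof of the version we use.

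Let $H=F*H_1*\dots*H_m$ and $H'=F'*H_1'*\dots*H'_{m'}$, with $m,m'\geq1$. Here $F,F'$ are free of finite rank, possibly trivial, and the other factors are infinite and finitely generated. Assume that each product has at least two non-trivial factors. Call the cosets of the $H_i$ and $H_j'$ \emph{tiles}. Colour these factors, and their tiles, so that the same colours occur on both sides. Fix a quasi-isometry $\psi_{ij}:H_i\to H_j'$ for each pair of the same colour.

\begin{lem}\label{free}
Suppose $H_1$ and $H_1'$ have the same colour, and let $\psi_0:H_1\to H_1'$ be a quasi-isometry. There is a uniform quasi-isometry $\Psi:H\to H'$ that induces a colour-preserving bijection of tiles. It is uniformly close to $\psi_0$ on $H_1$, and to a translate of some $\psi_{ij}$ on every other tile.

Suppose also that each tile of $H$ carries a uniformly coarsely Lipschitz real function. After integer constants are added on the tiles other than $H_1$, these functions are uniformly close to the restrictions of one uniformly coarsely Lipschitz function on $H$.
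\end{lem}

\begin{proof}
We first replace $H$ by a tree of disjoint tiles, rooted at $H_1$. The \emph{base point} of a tile is its shortest element $x$. Join the base point of each non-root tile by an edge to a point of a parent tile, as follows.
\begin{itemize}
\item If $x=1$, use $1\in H_1$.
\item If $x$ ends with a letter of $H_j$, use $x\in xH_j$.
\item If $x=yz^{\pm1}$ ends with a generator $z$ of $F$, use $y\in yH_1$.
\end{itemize}
The copies of a point in different tiles are boundedly close, as are points that differ by a generator of $F$. So the natural map from this graph to $H$ is a quasi-isometry. The last claim of the lemma follows by choosing the constants outwards from the root.

Each non-base point of an $H_j$-tile carries children that are cosets of every $H_i$ with $i\neq j$. If $m=1$, it carries $H_1$-cosets, since $F\neq1$. If $m\geq2$, fix a neighbour of the base point in each tile and call it the second point. At each point of an $H_j$-tile other than these two, choose a child, and move the $H_j$-child at its second point down to the given point. Now all but two points of each tile carry children of every colour.

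In each tile choose a geodesic ray from the base point, and call its points at distances $10,20,\dots$ \emph{spare}. Call a point \emph{ordinary} if it is not a base point, a second point or a spare point. Ordinary points are uniformly coarsely dense. Do all of this for $H'$ too.

We match tiles inductively, starting with $\psi_0$. Suppose $\psi:Y\to Y'$ has been chosen, and that $Y,Y'$ have so far lost children only at spare points. Choose a maximal $N$-separated set of ordinary points of $Y$. For a large uniform $N$, their images are near distinct ordinary points of $Y'$. At each such pair of points, match two children of the same colour, and call them \emph{hosts}.

Assign every other child of $Y$ or $Y'$ to a nearest pair of hosts. Each pair receives at most $D$ children, where $D$ is uniform and does not depend on earlier losses. Match each child assigned from $Y$ with a child of the $Y'$-host that has the same colour, using a different one of the host's first $D$ spare points each time. Detach that tile from the host and attach it to $Y'$ at the same point as the host. Treat the children assigned from $Y'$ symmetrically. On each newly matched pair, use the translate of $\psi_{ij}$ that preserves base points.

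Every tile is eventually matched. In this process each attaching edge moves at most once, by a bounded distance, and the edges of hosts do not move. So the final graphs are uniformly quasi-isometric to the original ones. The maps on tiles, and their coarse inverses, respect attaching edges up to uniform error. They therefore combine to give $\Psi$.
\end{proof}

If either JSJ tree of cylinders is a point, Theorem~\ref{main} follows from (J1) and Theorem~\ref{density}. The remaining case is the following.

\begin{thm}\label{finite}
Let $\Gamma,\Lambda$ be connected graphs such that $C(\Gamma)$ and $C(\Lambda)$ have edges. The following are equivalent.
\begin{enumerate}
\item $A(\Gamma)$ and $A(\Lambda)$ are quasi-isometric.
\item There is a weak equivalence whose maps at rigid vertices preserve density.
\item The edges of $C(\Gamma)$ and $C(\Lambda)$ can be coloured, with the same colours occurring in both, so that whenever $(\Xi,v)$ and $(\Xi',v')$ have the same colour:
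\begin{enumerate}
\item the cylinders $v$ and $v'$ have the same set of incident colours, and the same quasi-isometry types of one-ended non-peripheral factors;
\item some relative quasi-isometry $A(\Xi)\to A(\Xi')$ preserves colours and densities, and sends the class of $\langle v\rangle$ to the class of $\langle v'\rangle$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Use (J1), Lemma~\ref{blocks} and Theorem~\ref{density}. The wall bijection of a vertex map agrees with that of the ambient map, because walls are determined by the coarse classes of their sheets.

(2)$\Rightarrow$(3). Let $\chi$ be the weak equivalence. Colour by the equivalence relation generated by relating the orbit of each edge $e$ to the orbit of $\chi(e)$. For these generating pairs, (a) follows from (J2), and (b) follows by composing a vertex map with translations. Both conditions are symmetric and transitive.

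(3)$\Rightarrow$(1). Fix balanced weightings $a$ and $a'$ of $\Gamma$ and $\Lambda$, and one map as in (b) for each pair of edges of the same colour. By Lemma~\ref{blocks}, Theorem~\ref{straight} applies to these maps with the restrictions of $a$ and $a'$. So we may assume that each has stretch $a(w)/a'(w')$ whenever it sends a peripheral $w$-class to a $w'$-class. A \emph{model map} is one of these finitely many maps, composed with translations and with automorphisms that invert generators. Model maps have uniform constants.

On an edge space $\Z\times Y$, a model map preserves the lines $\Z\times\{y\}$ and has a stretch on them. So it is uniformly close to
\begin{equation}\label{shear}
(t,y)\mapsto\Big(\epsilon\,\frac{a(w)}{a'(w')}\,t+\gamma_Y(y),\ \psi_Y(y)\Big).
\end{equation}
Here $\epsilon=\pm1$, the map $\psi_Y$ is a uniform quasi-isometry, and $\gamma_Y$ is uniformly coarsely Lipschitz. By inverting $w'$ and translating along it, we can change $\epsilon$ and add any integer to $\gamma_Y$, without changing $\psi_Y$.

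Choose a model map at one rigid vertex and work outwards. Suppose a model map has been chosen at a rigid vertex, and consider an incident edge that leads to a new cylinder $\Z\times H$. The model map determines an image edge of the same colour, and hence an image cylinder $\Z\times H'$. Let $w,w'$ be the corresponding cut vertices.

Colour the peripheral factors of $H$ and $H'$ by their edges, and the one-ended non-peripheral factors by quasi-isometry type. Collect the remaining cyclic factors into $F$ and $F'$. By (a), Lemma~\ref{free} applies. We take $\psi_0$ from the given model map, and the peripheral $\psi_{ij}$ from the maps in (b). The resulting $\Psi$ extends the tree isomorphism over the edges at this cylinder.

At each new rigid vertex, choose the model map that induces the chosen translate of $\psi_{ij}$ and has the same sign $\epsilon$ as the given map. Put $\gamma_Y=0$ on non-peripheral tiles. By Lemma~\ref{free}, we can adjust the constants so that the $\gamma_Y$ combine to a uniformly coarsely Lipschitz function $\gamma$ on $H$.

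The coefficient of $t$ in \eqref{shear} is now the same for every edge at this cylinder. So we can define the cylinder map by \eqref{shear}, with $\gamma$ and $\Psi$ in place of $\gamma_Y$ and $\psi_Y$. It has a coarse inverse of the same form, so it is a quasi-isometry, and it agrees with all the adjacent model maps. Its constants depend only on those of the model maps, so they do not accumulate. Now (J3) completes the proof.
\end{proof}

\section{The dovetail question}\label{sec:dove}

We recall the definitions from \cite[Section 6]{M}. A line is an \emph{$\mathcal R$-geodesic} if any two quasi-isometries to a RAAG that send it near the same line both have a rational stretch on it, and these stretches agree. Otherwise it is an \emph{$\mathcal F$-geodesic}.

Suppose we are given a relative quasi-isometry from $G$ that preserves invariant decorations of the peripheral classes and sends a marked line near a marked line. Suppose also that we are given a positive rational function $\nu$ of the decoration. The group $G$ is \emph{dovetail} if there is always another such map that has stretch $\nu$ on the peripheral $\mathcal F$-geodesics and has a stretch on the peripheral $\mathcal R$-geodesics, with uniform error.

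\begin{proof}[Proof of Theorem \ref{dovetail}]
We first show that a line $L$ with tight label is an $\mathcal R$-geodesic. Let a quasi-isometry send $L$ near a line $L'$, and let $W\supseteq L$ be a wall to which its class is transverse. Apply Proposition~\ref{walls}(3) with $F=L$, and test the Jacobian on intervals. This shows that the class of $L'$ is the one transverse to $W'$, and that the stretch on $L$ is $n(S)/n(S')$.

The walls to which $L$ is transverse correspond bijectively to those for $L'$. So the stretch equals the largest value of $n$ among the former, divided by the largest among the latter. This does not depend on the quasi-isometry.

Now put $\mu_\ell=1/\nu(\ell)$ on the peripheral classes with non-tight labels, and $\mu_\ell=1$ elsewhere. This is a profile of kind (L). Decorations and $\nu$ depend only on labels, so Proposition~\ref{str} gives the required map.

Finally, suppose $\Gamma$ has no triangles. A tight separator $S$ is non-empty, so the clique $S^\perp$ lies in a link and is a single vertex.
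\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
The graph $\Theta$ has five tight separators, each with $n=1$. One has $S^\perp=\{v,w\}$, and there is one with $S^\perp=\{y\}$ for each of the other four vertices $y$. Let $\mu=2$ on $v$-classes, $\mu=\frac12$ on $w$-classes, and $\mu=1$ elsewhere. This is a profile. Proposition~\ref{realise}, followed by a translation, shows that $v$-lines and $w$-lines are $\mathcal F$-geodesics.

Suppose $A(\Theta)$ were dovetail. Starting from the identity map, we would obtain a relative self quasi-isometry of $(A(\Theta),\{v,w\})$ with stretch $2$ on all peripheral classes. Then \eqref{vol} would read $4=1$. So $A(\Theta)$ is not dovetail.

In $\Pi_k$, each vertex $y$ has exactly one tight separator with $S^\perp=\{y\}$, and there are no others. We have $n=k$ for $y=u$, and $n=1$ otherwise. By Lemma~\ref{blocks}, three tight separators of $\Gamma_{j,k}$ involve the weights of $v$ and $w$. Their values of $\rho_a$ are
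\[\rho_1=\frac{j}{a(v)},\qquad\rho_2=\frac{k}{a(w)},\qquad\rho_3=\frac1{a(v)a(w)}.\]
The only constraint on these is $\rho_1\rho_2/\rho_3=jk$. So their densities are $(jk)^{1/3}$, $(jk)^{1/3}$ and $(jk)^{-1/3}$, and all other densities are $1$. By Theorem~\ref{density}, $jk$ is a quasi-isometry invariant.

The group $A(\Pi_k)$ is the kernel of the map $A(\Pi_1)\to\Z/k$ that sends $u$ to $1$ and the other generators to $0$; see \cite[Example 1.4]{BKS} for $k=2$. Its generator $u$ corresponds to $u^k$, so the inclusion is a quasi-isometry relative to $u$-lines. Hence all the pairs $(A(\Pi_k),\{u\})$ are relatively quasi-isometric. By Proposition~\ref{walls}(2), such maps preserve the family of walls to which a $u$-class is transverse.

The graph $C(\Gamma_{j,k})$ is a path with four edges. Colour them by position. If $jk=j'k'$, then condition (3) of Theorem~\ref{finite} holds, using the maps above and the identity of $A(\Theta)$. So the groups are quasi-isometric.

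For arbitrary $j,k,j',k'$, corresponding cylinder groups are isomorphic, respecting their peripheral factors. Working outwards from a vertex with translates of all these maps gives a colour-preserving weak equivalence. The embellished decoration adds only the ratios between stretch factors of $\mathcal R$-edges at a common cylinder \cite[Definition 6.14]{M}. The edges from $\Theta$ are not $\mathcal R$-edges, so each cylinder has a single orbit of $\mathcal R$-edges, and all these ratios equal $1$. The embellished trees are therefore equivalent.
\end{proof}

\end{document}
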